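\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{A short proof of the $C^1$-property of the percolation function\\ of random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For random interlacements on $\IZ^d$, $d\ge 3$, let $\theta_0(u)$ be the probability that the vacant cluster of the origin at level $u$ is finite. Sznitman proved that $\theta_0$ is $C^1$, with positive derivative, on the interval $[0,\wh u)$ where large finite clusters are known to be unlikely. We give a short proof of this theorem. We expand $\theta_0$ according to the radius of the cluster and differentiate term by term. The one estimate required is that a convex function lies above its tangents. The same argument shows that $\theta_0$ is $C^\infty$ on $[0,\wh u)$.
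\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This note concerns the regularity of the percolation function of the vacant set of random interlacements. Its purpose is to give an elementary proof of the $C^1$-property established by Sznitman in \cite{Szn21}. With a few more lines the proof also handles derivatives of all orders.

Let us describe the setting. We fix $d\ge3$, and write $\cI^u$ for the random interlacements on $\IZ^d$ at level $u\ge0$ and $\cV^u=\IZ^d\setminus\cI^u$ for the vacant set, see \cite{Szn10,DRSbook}. Let $\cC^u$ be the connected component of the origin in $\cV^u$, with $\cC^u=\emptyset$ when $0\in\cI^u$. The percolation function is
\begin{equation}\label{0.1}
\theta_0(u)=\IP\big[\,|\cC^u|<\infty\,\big],\quad u\ge0 .
\end{equation}
By \cite{Szn10,SS09}, there is $u_*\in(0,\infty)$ such that $\theta_0<1$ on $[0,u_*)$ and $\theta_0=1$ on $(u_*,\infty)$.

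We set $B_L=[-L,L]^d\cap\IZ^d$ and denote by $\partial B_L$ its internal boundary. Following \cite{Szn21}, for $0\le\alpha<\beta<u_*$ the \emph{no large finite cluster} property NLF$(\alpha,\beta)$ means that, for some $L_0\ge1$, $c_0>0$ and $\gamma\in(0,1]$,
\begin{equation}\label{0.2}
\IP\big[\,\cC^u\cap\partial B_L\neq\emptyset,\ |\cC^u|<\infty\,\big]\le e^{-c_0L^\gamma}
\quad\text{for all $L\ge L_0$ and $u\in[\alpha,\beta]$,}
\end{equation}
and one defines
\begin{equation}\label{0.3}
\wh u=\sup\{\beta\in(0,u_*)\,;\ \mathrm{NLF}(0,\beta)\text{ holds}\}.
\end{equation}
This number is positive by \cite{DRS14}. The result that we reprove is Theorem 1 of \cite{Szn21}:

\begin{theorem}[Sznitman]\label{thm1}
On the interval $[0,\wh u)$, the function $\theta_0$ is $C^1$ and $\theta_0'>0$.
\end{theorem}

In \cite{Szn21} this theorem is applied to a constrained variational problem, which we do not revisit. The proof given there compares difference quotients of $\theta_0$ along a dyadic sequence of increments. Each quotient is approximated in a box whose size is tuned to the increment, and the accumulated errors are then controlled. A Cauchy argument, which uses the continuity of $\theta_0$ from \cite{Tei09}, produces the derivative.

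Our proof, in Section 1, needs none of these steps. If $f(u)$ is the probability that $\cV^u$ has a given property inside a finite set of capacity $\kappa$, then $e^{\kappa u}f(u)$ is non-decreasing and convex. This gives at once
\begin{equation}\label{0.4}
|f'(u)|\le e\,\kappa\,f(u+1/\kappa),\quad u\ge0.
\end{equation}
Thus a local event that is uniformly unlikely has a small derivative, whether or not it is monotone, and also at $u=0$. We apply this to the events that $\cC^u$ has radius exactly $L$, and sum over $L$. In Section 2 we obtain in the same way:

\begin{theorem}\label{thm2}
The function $\theta_0$ is $C^\infty$ on $[0,\wh u)$.
\end{theorem}

Goswami, Rodriguez and Shulzhenko have shown that $\wh u=u_*$ for all $d\ge3$, see Theorem 1.1 of \cite{GRS25}, and deduced the $C^1$-property on $[0,u_*)$ from \cite{Szn21}. Our proofs do not use their result. Combined with it, Theorem \ref{thm2} shows that $\theta_0$ is $C^\infty$ on $[0,u_*)$, a statement we have not found in the literature.

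The ideas we use have clear precedents. Termwise differentiation of a sum over finite clusters is the classical route to smoothness in Bernoulli percolation, see Theorem 8.92 of \cite{Gri99}. Bounding the terms by their values at a shifted parameter is familiar from proofs of analyticity, see Kesten \cite{Kes81} and Theorem 4.8 of Georgakopoulos and Panagiotis \cite{GP23}; the inequality (\ref{0.4}) is a real-variable relative of those bounds. The closest argument is due to Panagiotis and Severo, see Theorem 1.6 of \cite{PS22}. They derive smoothness for level sets of the Gaussian free field from super-polynomial decay, by means of entire extensions and Cauchy estimates, and they suggest that their techniques may be useful for interlacements. The representation (\ref{1.9}) below was noted by de Bernardini and Popov \cite{BP15}, who also bound the derivative of the probability of an increasing local event by $\sqrt{\kappa/u}$. Finally, our argument for the positivity of $\theta_0'$ is the one of \cite{Szn21}.

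As for conventions, $c$ and $c'$ are positive constants that depend only on $d$ unless further parameters are displayed. Derivatives at the endpoints of an interval are one-sided.

\section{A convexity proof of the $C^1$-property of $\theta_0$}

In this section we prove Theorem \ref{thm1}. We write $\capa(\cdot)$ for the simple random walk capacity and rely on three standard facts. The first two come directly from the construction of the interlacements as a Poisson process of labelled trajectories, see Section 1 of \cite{Szn10}. For the third, see Section 2.2 of \cite{Law91}.
\begin{itemize}
\item[(a)] For finite non-empty $K\subset\IZ^d$, the set $\cI^u\cap K$ has the law of the trace on $K$ of the first $N$ terms of an i.i.d.\ sequence of simple random walks started from the normalized equilibrium measure of $K$. Here $N$ is an independent Poisson variable with mean $u\capa(K)$.
\item[(b)] The trajectories with labels in $(u,u+\ve]$ are independent of $\cV^u$. With probability $e^{-\ve\capa(\{0\})}$ none of them visits $0$, and $\capa(\{0\})>0$.
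\item[(c)] $c\,L^{d-2}\le\capa(B_L)\le c'L^{d-2}$ for $L\ge1$.
\end{itemize}

The theorem splits into the following two statements.

\begin{lemma}\label{lem1}
For $u\ge0$ and $\ve>0$,
\begin{equation}\label{1.1}
1-\theta_0(u+\ve)\le e^{-\ve\capa(\{0\})}\,\big(1-\theta_0(u)\big).
\end{equation}
\end{lemma}

\begin{proposition}\label{prop}
If $0\le\alpha<\beta<u_*$ and {\rm NLF}$(\alpha,\beta)$ holds, then $\theta_0$ is $C^1$ on $[\alpha,\beta)$.
\end{proposition}

Indeed, by (\ref{0.3}), each $u<\wh u$ lies in an interval $[0,\beta)$ for which NLF$(0,\beta)$ holds, so $\theta_0$ is $C^1$ on $[0,\wh u)$. The two sides of (\ref{1.1}) agree at $\ve=0$. Comparing their right derivatives there, we get
\begin{equation}\label{1.2}
\theta_0'(u)\ge\capa(\{0\})\,\big(1-\theta_0(u)\big)>0\quad\text{for $0\le u<\wh u$},
\end{equation}
since $\wh u\le u_*$. This gives Theorem \ref{thm1}.

\begin{proof}[Proof of Lemma \ref{lem1}]
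If $\cC^{u+\ve}$ is infinite, then $\cC^u$ is infinite and no trajectory with label in $(u,u+\ve]$ visits $0$. The claim follows from (b).
\end{proof}

The proposition rests on the next lemma, which we prove right after it.

\begin{lemma}\label{lem2}
Let $K\subset\IZ^d$ be finite and non-empty, $\kappa=\capa(K)$, and let $\cA$ be any collection of subsets of $K$. Then $f(u)=\IP[\cV^u\cap K\in\cA]$ is $C^\infty$ on $[0,\infty)$, and
\begin{equation}\label{1.3}
|f'(u)|\le e\,\kappa\,f(u+1/\kappa)\quad\text{for all $u\ge0$}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $R^u$ be the smallest integer $L\ge0$ such that $\cC^u\subseteq B_L$, with $R^u=\infty$ if $\cC^u$ is infinite. Then
\begin{equation}\label{1.4}
\theta_0(u)=\sum_{L\ge0}f_L(u),\quad\text{where } f_L(u)=\IP[R^u=L].
\end{equation}
One has $R^u>L$ exactly when a path in $\cV^u\cap B_{L+1}$ joins $0$ to $B_{L+1}\setminus B_L$. Hence $\{R^u=L\}$ is determined by $\cV^u\cap B_{L+1}$, through a rule that does not depend on $u$, and
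\begin{equation}\label{1.5}
\text{Lemma \ref{lem2} applies to $f_L$, with $\kappa=\kappa_L=\capa(B_{L+1})$.}
\end{equation}
If $R^u=L\ge1$, then $\cC^u$ is finite and meets $\partial B_L$. So (\ref{0.2}) gives
\begin{equation}\label{1.6}
f_L\le e^{-c_0L^\gamma}\ \text{ on $[\alpha,\beta]$, for $L\ge L_0$}.
\end{equation}
Now fix $b\in(\alpha,\beta)$. By (c),
\begin{equation}\label{1.7}
b+1/\kappa_L\le\beta\quad\text{for all large $L$},
\end{equation}
and for such $L\ge L_0$ it follows from (\ref{1.3}), (\ref{1.6}) and (c) that
\begin{equation}\label{1.8}
\sup_{[\alpha,b]}|f_L'|\le e\,\kappa_L\sup_{[\alpha,\beta]}f_L\le c\,L^{d-2}e^{-c_0L^\gamma}.
\end{equation}
The right-hand side is summable in $L$. Thus (\ref{1.4}) is a convergent series of $C^1$-functions whose derived series converges uniformly on $[\alpha,b]$. Its sum $\theta_0$ is therefore $C^1$ on $[\alpha,b]$, and $b<\beta$ is arbitrary.
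\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
Let $a_n\in[0,1]$ be the probability that the set of sites of $K$ not visited by the first $n$ walks in (a) belongs to $\cA$. It does not depend on $u$, and conditioning on $N$ yields
\begin{equation}\label{1.9}
f(u)=e^{-\kappa u}F(u),\quad\text{where } F(u)=\sum_{n\ge0}a_n\,\frac{(\kappa u)^n}{n!}.
\end{equation}
The power series converges everywhere, so $f$ is $C^\infty$. Its coefficients are non-negative, so $F$, $F'$ and $F''$ are non-negative on $[0,\infty)$. In particular $F$ lies above its tangent at $u$, which gives $F(u)+F'(u)/\kappa\le F(u+1/\kappa)$. Consequently,
\[
|f'(u)|=e^{-\kappa u}\,|F'(u)-\kappa F(u)|\le e^{-\kappa u}\big(F'(u)+\kappa F(u)\big)\le\kappa\,e^{-\kappa u}F(u+1/\kappa)=e\,\kappa\,f(u+1/\kappa).\qedhere
\]
\end{proof}

The proof of Theorem \ref{thm1} is complete.

\section{The $C^\infty$-property of $\theta_0$}

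We now prove Theorem \ref{thm2}, and close with two remarks on the reach of the method. The only change is that the tangent to $F$ is replaced by its Taylor series.

\begin{lemma}\label{lem3}
In the setting of Lemma \ref{lem2}, for all $k\ge1$ and $u\ge0$,
\begin{equation}\label{2.1}
|f^{(k)}(u)|\le e\,k!\,\kappa^k f(u+1/\kappa).
\end{equation}
\end{lemma}

\begin{proof}
The function $F$ in (\ref{1.9}) is entire, and all its derivatives are non-negative on $[0,\infty)$. By Leibniz's rule and the bound $\binom kj\le k!/j!$,
\[
|f^{(k)}(u)|\le e^{-\kappa u}\sum_{j=0}^k\binom kj\kappa^{k-j}F^{(j)}(u)
\le k!\,\kappa^k e^{-\kappa u}\sum_{j\ge0}\frac{F^{(j)}(u)}{j!\,\kappa^j}
=k!\,\kappa^k e^{-\kappa u}F(u+1/\kappa).
\]
The last expression is the right-hand side of (\ref{2.1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Given $b\in(0,\wh u)$, choose $\beta>b$ such that NLF$(0,\beta)$ holds. By (\ref{1.5})--(\ref{1.7}), (\ref{2.1}) and (c), for each $k\ge1$ and all large $L$,
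\begin{equation}\label{2.2}
\sup_{[0,b]}|f_L^{(k)}|\le c(k)\,L^{k(d-2)}e^{-c_0L^\gamma}.
\end{equation}
Hence every derived series of (\ref{1.4}) converges uniformly on $[0,b]$, and $\theta_0$ is $C^\infty$ there.
\end{proof}

\begin{remark}
1) For a fixed number of derivatives, polynomial decay is enough. Let $k\ge1$, and suppose that the probability in (\ref{0.2}) is at most $ML^{-p}$ for all $L\ge1$ and $u\in[\alpha,\beta]$, where $M<\infty$ and $p>k(d-2)$. Then $\theta_0$ is $C^k$ on $[\alpha,\beta)$. To see this, group the terms of (\ref{1.4}) as
\[
\theta_0=f_0+\sum_{j\ge0}h_j,\qquad h_j(u)=\IP[2^j\le R^u<2^{j+1}].
\]
Lemma \ref{lem3} applies to $h_j$ with $K=B_{2^{j+1}}$, and $h_j\le M2^{-jp}$ on $[\alpha,\beta]$. So for $b\in(\alpha,\beta)$ and large $j$, the first $k$ derivatives of $h_j$ are bounded on $[\alpha,b]$ by $c(k)\,M\,2^{j(k(d-2)-p)}$, which is summable.

\smallskip
2) The bounds (\ref{2.2}) grow too fast in $k$ to give analyticity. For the Gaussian free field, analyticity is obtained in \cite{PS22} from an exponential tail estimate for the capacity of a finite cluster. We leave open whether $\theta_0$ is analytic on $(0,u_*)$.
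\end{remark}

\end{document}
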